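\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Ordered Orthogonal Arrays of Asymptotically Optimal Coverage from LFSR Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castoldi, Moura, Panario and Stevens obtained an ordered orthogonal array
$OOA(t,q+1,t,q)$ from the linear feedback shift register (LFSR) sequence of any
primitive polynomial of degree $t$ over $\F_q$. They observed by computer that it
covers many more $t$-sets of columns than the definition requires. We prove that,
for almost all primitive polynomials, the proportion of covered $t$-sets tends to
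$\prod_{i\ge1}(1-q^{-i})$ as $t$ grows, uniformly in $q$. No array of the same size,
linear or not, does asymptotically better. For the Rosenbloom-Tsfasman-Skriganov
arrays over a fixed field, the proportion tends to zero exponentially. We also
determine all linear OOAs with these parameters: up to permutations and triangular
operations within blocks there is only one, unless $t\in\{3,4\}$ and $q\ge8$ is
even, in which case uniqueness fails.
\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{rdered} orthogonal arrays are the combinatorial form of
$(t,m,s)$-nets, as shown by Lawrence \cite{Lawrence} and by Mullen and Schmid
\cite{MS}. Consider an array with $q^t$ rows over $q$ symbols. A set of $t$ columns
is \emph{covered} if the rows restricted to it are all different. Suppose that the
columns are arranged in $m$ ordered blocks of size $s$. A set of columns is
\emph{left-justified} if it meets each block in an initial segment. The array is an
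$OOA(t,m,s,q)$ if all left-justified $t$-sets are covered, and it is \emph{linear}
if its rows form a vector space over $\F_q$. The \emph{coverage} $\rho(A)$ of an
array $A$ is the proportion of all its $t$-sets of columns that are covered.

Throughout, $q$ is a prime power, $t\ge3$, $n=(q+1)t$, and
\[
 c_q=\prod_{i\ge1}(1-q^{-i}).
\]
Thus $c_2\approx0.289$ and $c_3\approx0.560$. All constants implied by $O(\cdot)$
are absolute.

Rosenbloom and Tsfasman \cite{RT} and Skriganov \cite{Sk} gave a linear
$OOA(t,q+1,t,q)$, called the RTS array. Castoldi, Moura, Panario and Stevens
\cite{CMPS} proved that each primitive polynomial $f$ of degree $t$ yields an array
$A_f$ with the same parameters. The number $q+1$ of blocks cannot be increased, so
they compared the constructions by their coverage. They computed it for twelve pairs
$(t,q)$ and conjectured a nontrivial lower bound for $\rho(A_f)$, without specifying
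its form. Panario, Saaltink, Stevens and Wevrick \cite{PSSW} extended the
construction to nonprimitive polynomials and found, again by computation, arrays of
larger coverage.

Without the OOA condition, the largest coverage was studied by Das and M\'esz\'aros
\cite{DM} and, for binary arrays, by Alon, Sivashankar and Zhu \cite{ASZ}. Let
$\rho_{\max}(t,q)$ be the largest coverage of any $q^t\times n$ array over $q$
symbols. Their work gives $\rho_{\max}(t,q)\le c_q+o(1)$ as $t\to\infty$. Our main
result, Theorem~\ref{main}, is that the LFSR construction reaches this bound. For all
but a proportion $1/t$ of the primitive polynomials,
\[
 \rho(A_f)=c_q+O\big((\log t)^{3/2}t^{-1/2}\big).
\]
In particular, the advantage of the arrays in \cite{PSSW}, or of any other arrays,
vanishes in the limit. We also prove $\rho(A_f)\ge1-t^3/(2q+2)$ for every primitive
$f$.

Section~\ref{s2} fixes notation. Section~\ref{s3} establishes the properties of LFSR
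arrays that lead, in Section~\ref{s4}, to the main result. In Section~\ref{s5} we
select other columns from the same sequence. This gives OOAs whose proportion of
\emph{uncovered} sets is within a factor $1+O((\log t)^2/t)$ of the minimum, uniformly
in $q$, and OOAs of exactly optimal coverage when $t=3$ and $q\ge4$ is even.
Section~\ref{s6} bounds the coverage of the RTS array.

Section~\ref{s7} classifies the linear $OOA(t,q+1,t,q)$, that is, the digital
$(0,t,q+1)$-nets over $\F_q$. Hofer and Suzuki \cite{HS} did this for $q=2$. In the
language of universally decodable matrices, Ganesan and Vontobel \cite{GV} asked
whether essentially different constructions exist, and they obtained a uniqueness
result for extensions of Reed-Solomon codes in \cite{VG}. Theorem~\ref{class} decides
the question for $q+1$ blocks, for all $q$ and $t$.

\section{Preliminaries on LFSR Arrays}\label{s2}

Let $\Tr$ be the trace from $\F_{q^t}$ to $\F_q$. We identify $\xi\in\F_{q^t}$ with
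the column $(\Tr(\gamma\xi))_{\gamma\in\F_{q^t}}$. A set of $t$ such columns is
covered if and only if it is a basis of $\F_{q^t}$ over $\F_q$.

Let $\alpha$ be a root of a primitive polynomial $f$ of degree $t$. Up to the order of
the rows, the \emph{subinterval array} of the LFSR sequence of $f$ has columns
$\alpha^e$, $0\le e<(q^t-1)/(q-1)$. Up to scalars in $\F_q^\times$, these are all the
nonzero elements of $\F_{q^t}$. The blocks selected in \cite{CMPS} are
$(\alpha^{t+j-1})_{j=1}^t$ and $(\alpha^t(\alpha-\beta)^{-j})_{j=1}^t$ for
$\beta\in\F_q$. Dividing all columns by $\alpha^t$ only permutes the rows.

Put $P=\F_q\cup\{\infty\}$ and $\Omega=P\times\{1,\dots,t\}$, and define
\[
 u_{\beta,j}(x)=(x-\beta)^{-j}\quad(\beta\in\F_q),\qquad u_{\infty,j}(x)=x^{j-1}.
\]
For any monic irreducible $f$ of degree $t$ with root $\alpha$, let $A_f$ be the array
with columns $u_\omega(\alpha)$, $\omega\in\Omega$. For a tuple $D=(D_a)_{a\in P}$ of
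nonnegative integers, write $|D|=\sum_aD_a$. By partial fractions, the functions
$u_{a,j}$ with $j\le D_a$ form a basis of
\begin{equation}\label{pf}
 \Big\{G(x)\prod_{\beta\in\F_q}(x-\beta)^{-D_\beta}:\ G\in\F_q[x],\ \deg G<|D|\Big\}.
\end{equation}
If $|D|=t$, no nonzero member of this space vanishes at $\alpha$. This recovers the
fact \cite{CMPS,PSSW} that $A_f$ is an $OOA(t,q+1,t,q)$.

The rows of the RTS array are indexed by the polynomials $g\in\F_q[x]$ of degree less
than $t$. The entry in column $(\beta,j)$ is the coefficient of $(x-\beta)^{j-1}$ in
the expansion of $g$ at $\beta$. The entry in column $(\infty,j)$ is the coefficient
of $x^{t-j}$.

We use two standard estimates. With $H$ the binary entropy,
$\sum_{i\le\theta m}\binom mi\le2^{H(\theta)m}$ for $\theta\le1/2$. Also, if $Z$ is
the number of zeroes of a uniformly random word in $\F_q^m$ and $0<\varepsilon<1/2$,
then
\begin{equation}\label{hoef}
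 \Pr\big[Z\ge(1/q+\varepsilon)m\big]\le q^{-\varepsilon^2m}.
\end{equation}
Indeed, \cite[Theorem 1]{Ho} gives the bound $\exp(-\kappa\varepsilon^2m)$, where
$\kappa=2$ for $q=2$ and $\kappa=q\ln(q-1)/(q-2)$ for $q\ge3$. In both cases
$\kappa\ge\ln q$.

\section{New Properties of LFSR Arrays}\label{s3}

In this section we show that few polynomials satisfy a prescribed relation among the
columns of $A_f$, and that few produce a row of small weight. We then prove that these
two properties force large coverage. The first lemma is the divisor count familiar
from the Gilbert-Varshamov bound for Goppa codes.

\begin{lemma}\label{rel}
Let $w\in\F_q^\Omega$ be nonzero. At most $q$ monic irreducible polynomials $f$ of
degree $t$ satisfy $\sum_\omega w_\omega u_\omega(\alpha)=0$.
\end{lemma}

\begin{IEEEproof}
By \eqref{pf}, $\sum_\omega w_\omega u_\omega=G/(x^q-x)^t$ with $G\ne0$ and
$\deg G<(q+1)t$. Every such $f$ divides $G$.
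\end{IEEEproof}

\begin{lemma}\label{dist}
With at most $(q+1)q^{0.7t}$ exceptions among the monic irreducible polynomials $f$ of
degree $t$, every nonzero row of $A_f$ has at least $n/20$ nonzero entries.
\end{lemma}

\begin{IEEEproof}
Fix distinct $a,b\in P$. We claim that the $2t$ entries of a nonzero row in blocks $a$
and $b$ determine $f$. Let $\Delta$ be the product of $(x-\beta)^t$ over
$\beta\in\{a,b\}\cap\F_q$, and let $\gamma\ne0$ index the row. By \eqref{pf}, the
elements
\[
 s_i=\Tr\big(\gamma\alpha^i/\Delta(\alpha)\big),\qquad 0\le i<2t,
\]
are linear combinations of these entries, with coefficients independent of $f$ and
$\gamma$. The coefficients $f_j$ of $f$ satisfy $s_{i+t}+\sum_{j<t}f_js_{i+j}=0$ for
$0\le i<t$. The matrix of this system is the Gram matrix of the nondegenerate form
$(y,z)\mapsto\Tr(\gamma yz/\Delta(\alpha))$ in the basis $1,\dots,\alpha^{t-1}$. This
proves the claim.

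Since $H(1/20)<0.3$, at most $2^{2tH(1/20)}q^{t/10}\le q^{0.7t}$ words of length $2t$
have weight at most $t/10$. Arrange the blocks in a cycle. For each of the $q+1$
adjacent pairs, discard the polynomials determined by these words. For any remaining
$f$, summing over the pairs shows that twice the weight of a nonzero row exceeds
$(q+1)t/10$.
\end{IEEEproof}

For a random $f$, Lemma~\ref{rel} bounds the probability of a relation by $q^{-t}$
only up to a factor that grows with $t$. A union bound over the relations on $t$
columns is therefore useless. We instead choose slightly more than $t$ columns and
then delete the extra ones.

\begin{theorem}\label{crit}
Let $L$ be a positive integer with $500L\le t$. Let $(v_\omega)_{\omega\in\Omega}$ be
a random family of vectors in a $t$-dimensional space $V$ over $\F_q$. Suppose that
\begin{enumerate}
\item[(1)] $\Pr[\sum_\omega w_\omega v_\omega=0]\le q^{L-t}$ for each nonzero
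$w\in\F_q^\Omega$;
\item[(2)] with probability at least $1-2^{1-L}$, every hyperplane of $V$ misses at
least $n/20$ members of the family.
\end{enumerate}
Then, for each $\eta>0$, with probability at least $1-5\cdot2^{-L}/\eta$ the
proportion of $t$-subsets of $\Omega$ that index a basis is at least
$c_q-2020L^{3/2}t^{-1/2}-\eta$.
\end{theorem}

\begin{IEEEproof}
Put $K=100L$, $m=t+K\le n$ and $\varepsilon=\sqrt{102L/t}<1/2$. For an $m$-set
$T\subseteq\Omega$, let
\[
 U_T=\Big\{w\in\F_q^T:\sum_{\omega\in T}w_\omega v_\omega=0\Big\}.
\]
Call $T$ \emph{good} if its vectors span $V$ and every nonzero word of $U_T$ has at
most $(1/q+\varepsilon)m$ zeroes.

\emph{Step 1: most sets are good.} Order $\Omega$ uniformly at random, independently
of the family, and let $T$ consist of the first $m$ elements. By (1), the first $t-2L$
vectors are dependent with probability at most $q^{t-2L}q^{L-t}=q^{-L}$.

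Suppose that they are independent and that the event in (2) holds. Until the span is
$V$, each further vector increases the rank with conditional probability at least
$1/20$. So the probability that $T$ does not span is at most the probability that a
binomial variable with parameters $100L$ and $1/20$ is less than $2L$. By Chernoff's
bound, this is at most $e^{-0.9L}\le2^{-L}$.

By (1) and \eqref{hoef}, the expected number of nonzero words of $U_T$ with too many
zeroes is at most
\[
 q^{m-\varepsilon^2m}q^{L-t}\le q^{K-102L+L}=q^{-L}.
\]
Altogether, $T$ fails to be good with probability at most $5\cdot2^{-L}$. By Markov's
inequality, with probability at least $1-5\cdot2^{-L}/\eta$ the family is such that at
least a proportion $1-\eta$ of the $m$-sets are good.

\emph{Step 2: a good set contains many bases.} Fix the family and a good set $T$, so
that $\dim U_T=K$. Let $U\subseteq U_T$ be a subspace of dimension $j\ge1$, and let
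$s$ be the size of its support. The average weight of the nonzero words of $U$ is
$s(1-1/q)/(1-q^{-j})$, and each weight is at least $(1-1/q-\varepsilon)m$. Hence
\begin{equation}\label{supp}
 s/m\ge(1-q^{-j})(1-2\varepsilon).
\end{equation}
Delete $K$ random elements of $T$, one at a time. At each stage let $U$ be the space of
words of $U_T$ that vanish on the deleted elements. The support of $U$ consists of
undeleted elements, so the next deletion lowers $\dim U$ with probability at least
$s/m$. If all $K$ deletions lower it, the remaining $t$ vectors form a basis. By
\eqref{supp}, this has probability at least
\[
 (1-2\varepsilon)^K\prod_{j=1}^K(1-q^{-j})\ge c_q-2K\varepsilon
 \ge c_q-2020L^{3/2}t^{-1/2}.
\]
A uniform $t$-subset of a uniform $m$-set is a uniform $t$-set, so the two steps give
the result.
\end{IEEEproof}

\section{Asymptotically Optimal Coverage from LFSRs}\label{s4}

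We first record the upper bound against which the arrays are measured.

\begin{theorem}[Das and M\'esz\'aros \cite{DM}]\label{dm}
Let $N\ge k\ge2$. A $q^k\times N$ array over $q$ symbols has at most $c_{k,q}N^k/k!$
covered $k$-sets of columns, where $c_{k,q}=\prod_{i=0}^{k-1}(q^k-q^i)/(q^k-1)$.
\end{theorem}

The following reduction is the one used for $q=2$ in \cite{ASZ}.

\begin{proposition}\label{upper}
We have $\rho_{\max}(t,q)\le c_q+O\big((\log t)^2/(qt)\big)$.
\end{proposition}

\begin{IEEEproof}
Let $k=\lceil\log_2t\rceil+1\le t$ and $N=qt+k$. Consider $t-k$ columns that lie in
some covered $t$-set. Exactly $q^k$ rows agree with a fixed word on them. Any $k$ of
the other $N$ columns that complete a covered $t$-set are covered in these rows.
Applying Theorem~\ref{dm} and averaging over all sets of $t-k$ columns gives
\[
 \rho_{\max}(t,q)\le c_{k,q}\frac{N^k}{k!\binom Nk}\le c_{k,q}\,e^{k^2/(qt)}.
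\]
Finally, $c_{k,q}=(1-q^{-k})^{-k}\prod_{i=1}^k(1-q^{-i})=c_q+O(kq^{-k})$, and
$q^{-k}\le1/(qt)$.
\end{IEEEproof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\mathcal F$ be the set of primitive polynomials, or the set of all monic
irreducible polynomials, of degree $t$ over $\F_q$. Let $L=\lceil2\log_2t\rceil+3$.
For all but at most $|\mathcal F|/t$ polynomials $f\in\mathcal F$, the array $A_f$ is
an $OOA(t,q+1,t,q)$ with
\[
 c_q-2021\frac{L^{3/2}}{\sqrt t}\le\rho(A_f)\le\rho_{\max}(t,q)
 \le c_q+O\Big(\frac{(\log t)^2}{qt}\Big).
\]
\end{theorem}

\begin{IEEEproof}
Only the first inequality remains to be proved. It is trivial unless $500L\le t$,
which we assume. An integer $N$ with $r$ distinct prime factors satisfies
$\varphi(N)\ge N/(r+1)$. For $N=q^t-1$ we have $r\le t\log_2q\le t(q-1)$. Hence
\[
 |\mathcal F|\ge\frac{\varphi(q^t-1)}t\ge\frac{q^t-1}{t(qt-t+1)}\ge\frac{q^{t-1}}{t^2}.
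\]
Choose $f\in\mathcal F$ uniformly and put $v_\omega=u_\omega(\alpha)$. By
Lemma~\ref{rel}, a given nonzero relation holds with probability at most
$q^2t^2q^{-t}\le q^{L-t}$. The hyperplanes of $\F_{q^t}$ are the kernels of the maps
$\xi\mapsto\Tr(\gamma\xi)$ with $\gamma\ne0$. So, by Lemma~\ref{dist}, the event in
item (2) of Theorem~\ref{crit} fails with probability at most
\[
 (q+1)q^{0.7t}\,t^2q^{1-t}\le2q^{L-0.3t}\le2^{1-L}.
\]
Apply Theorem~\ref{crit} with $\eta=1/t$, noting that $5\cdot2^{-L}\le t^{-2}$.
\end{IEEEproof}

Over large fields there is a bound with no exceptional polynomials.

\begin{proposition}\label{every}
Every monic irreducible $f$ of degree $t$ satisfies $\rho(A_f)\ge1-t^3/(2q+2)$.
\end{proposition}

\begin{IEEEproof}
For $\gamma\ne0$ and $\beta\in\F_q$, the entry in row $\gamma$ and column $(\beta,j)$
is $\sum_{i=0}^{t-1}\gamma^{q^i}(\alpha^{q^i}-\beta)^{-j}$. This is a nonzero rational
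function of $\beta$ whose numerator has degree at most $j(t-1)$. The row has at most
$t-1$ zeroes in block $\infty$. So a hyperplane contains at most
$z=(t-1)(1+t(t+1)/2)$ columns.

Choose $t$ distinct columns at random, one at a time. The first is nonzero. Each later
one lies in the span of its predecessors with probability at most $z/n$. Thus
$1-\rho(A_f)\le(t-1)z/n\le t^3/(2q+2)$.
\end{IEEEproof}

Since $c_q\to1$ as $q\to\infty$, the two results show that
$\rho_{\max}(t,q)-\rho(A_f)\to0$ for almost all primitive $f$, whenever
$q+t\to\infty$. The constant in Theorem~\ref{main} is too large to say anything about
the small parameters tabulated in \cite{CMPS,PSSW}, and the proof does not name a
particular good polynomial.

\section{Further Constructions from the Subinterval Array}\label{s5}

When $q$ is large, $1-c_q$ is about $1/q$ and can be smaller than the error term in
Theorem~\ref{main}. In this section we remove this loss by selecting other columns.

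Let $A$ be a linear $OOA(t,q+1,t,q)$ with row space $E$, and regard its columns
$\xi_{a,j}$ as linear functionals on $E$. A \emph{scrambling} of $A$ is an array with
columns
\[
 v_{a,j}=\sum_{i\le j}b_{a,j,i}\,\xi_{a,i},\qquad b_{a,j,i}\in\F_q,\quad b_{a,j,j}\ne0.
\]
This operation is standard for digital nets \cite{Ma}. It preserves the span of every
left-justified set, and hence the OOA property. A scrambling of $A_f$ again consists,
up to scalars, of columns of the subinterval array. In a \emph{random} scrambling the
coefficients are independent and uniform in their ranges.

Let $E(D)$ be the space of rows that vanish in the columns $(a,j)$ with $j\le D_a$. We
write $D=\sum_aD_a\,a$ as a formal sum. The OOA property says that
\begin{equation}\label{dim}
 \dim E(D)=\max(t-|D|,0).
\end{equation}
Below we use the inequality $(q/(q-1))^{q+1}\le8$.

\begin{lemma}\label{first}
In a random scrambling, any given $m$ columns are dependent with probability at most
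$8q^{m-t}/(q-1)$.
\end{lemma}

\begin{IEEEproof}
Fix a nonzero $w\in\F_q^\Omega$. Let $D_a$ be the last $j$ with $w_{a,j}\ne0$, or $0$
if there is none. Then $\sum_\omega w_\omega v_\omega=\sum_a\sum_{i\le D_a}y_{a,i}\xi_{a,i}$.
Here the $y_{a,i}$ are independent, uniform in $\F_q^\times$ for $i=D_a$, and uniform
in $\F_q$ otherwise. If $|D|\le t$, the sum is nonzero.

If $|D|>t$, choose a left-justified $t$-set among these positions and condition on the
other coefficients. At most one choice of the remaining $t$ coefficients makes the sum
zero. It has probability at most $q^{-t}(q/(q-1))^{q+1}\le8q^{-t}$. Now sum over the
words $w$ supported on the given columns, up to scalars.
\end{IEEEproof}

Put $k=\lfloor t/12\rfloor$. An element of a $t$-set $S\subseteq\Omega$ is \emph{deep}
if it is preceded in its block by at least $2k$ positions outside $S$.

\begin{lemma}\label{deep}
If $S$ has at least $k$ deep elements, then a random scrambling covers $S$ with
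probability at least $c_q-8(k+1)q^{-k}/(q-1)$.
\end{lemma}

\begin{IEEEproof}
Remove $k$ deep elements from $S$ to obtain $S'$. Let $U\subseteq E$ be the common
kernel of the $v_\omega$ with $\omega\in S'$. By Lemma~\ref{first}, $\dim U=k$ except
with probability at most $8q^{-k}/(q-1)$. We claim that the same quantity bounds the
probability that $U\cap E((j-1)a)\ne0$, for each removed element $(a,j)$.

For a nonzero row $g\in E$, let $\nu_b<t$ be its number of initial zeroes in block
$b$. By \eqref{dim}, at most $q^{t-|\nu|}$ nonzero rows have a given $\nu$. The values
$v_{b,i}(g)$ are independent. They are zero for $i\le\nu_b$, nonzero for $i=\nu_b+1$,
and uniform for larger $i$. Let $h_b$ count the positions $(b,i)\notin S'$ with
$i\le\nu_b$. Then $g\in U$ is possible only if $(b,\nu_b+1)\notin S'$ for all $b$. In
that case
\[
 \Pr[g\in U]=q^{-(t-k-|\nu|+|h|)},
\]
and $h$ determines $\nu$, since $(b,\nu_b+1)$ is the $(h_b+1)$-th position of block
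$b$ outside $S'$. If $g\in E((j-1)a)$, then $h_a\ge2k$. So the expected number of
nonzero elements of $U\cap E((j-1)a)$ is at most
\[
 \sum_{h:\,h_a\ge2k}q^{k-|h|}=q^{-k}\Big(\frac q{q-1}\Big)^{q+1}\le8q^{-k}.
\]
Dividing by $q-1$ proves the claim.

Condition on columns indexed by $S'$ for which none of these $k+1$ events occurs. For
each removed $(a,j)$, the restrictions of $\xi_{a,1},\dots,\xi_{a,j-1}$ span the dual
space $U^*$. Hence the $k$ removed columns restrict to independent uniform random
elements of $U^*$. They form a basis with probability
$\prod_{i=1}^k(1-q^{-i})\ge c_q$, and then $S$ is covered.
\end{IEEEproof}

\begin{theorem}\label{scr}
A random scrambling of any linear $OOA(t,q+1,t,q)$ has expected coverage at least
\[
 c_q-\frac8{q-1}\big((k+1)q^{-k}+2^{-t/3}\big),\qquad k=\lfloor t/12\rfloor.
\]
Consequently, for every primitive $f$ of degree $t$, some $OOA(t,q+1,t,q)$ made of
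columns of the subinterval array of $f$ has coverage $\rho$ satisfying
\[
 1-\rho\le\big(1+O((\log t)^2/t)\big)\big(1-\rho_{\max}(t,q)\big)
\]
as $t\to\infty$, uniformly in $q$.
\end{theorem}

\begin{IEEEproof}
We count the $t$-sets $S$ with exactly $e<k$ deep elements. For each element that is
not deep, record its block and the number of earlier positions of that block outside
$S$. These elements precede the deep ones in each block, so the multiset of records
determines them. There are $2k(q+1)\le n/6$ possible records, and $t\le n/3$. The
number of such sets is therefore at most
\[
 \binom ne\binom{2k(q+1)+t-e-1}{t-e}\le2^{e-t}\binom ne\binom n{t-e}
 \le2^{-t}3^e\binom te\binom nt.
\]
The last step uses $\binom n{t-e}\binom{n-t+e}e=\binom nt\binom te$ and
$n/(n-t)\le3/2$. Summing over $e$, the proportion of sets with fewer than $k$ deep
elements is at most $2^{-t}3^{t/12}2^{H(1/12)t}\le2^{-t/3}$.

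Apply Lemma~\ref{first} with $m=t$ to these sets and Lemma~\ref{deep} to all the
others. This gives the first assertion. The second follows by scrambling $A_f$ and
using Proposition~\ref{upper} together with $1-c_q\ge1/q$.
\end{IEEEproof}

For strength three and even $q$, the maximal arcs of Denniston \cite{De} give the
exact optimum.

\begin{proposition}
If $q\ge4$ is even, then $\rho_{\max}(3,q)=3q/(3q+2)$, and this value is attained by a
linear $OOA(3,q+1,3,q)$.
\end{proposition}

\begin{IEEEproof}
Fix a column of any $q^3\times(3q+3)$ array. Join two other columns if the three are
covered. In the rows where the fixed column has a given symbol, a clique forms an
orthogonal array of strength two and index one. So it has at most $q+1$ vertices. By
Tur\'an's theorem, at least $3q+1$ of the $\binom{3q+2}2$ pairs are not joined. This
gives the upper bound.

Let $Q$ be an anisotropic quadratic form on $\F_q^2$, and let
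$\lambda_1,\lambda_2,\lambda_3$ be distinct nonzero elements with sum zero. Let
$\mathcal K$ be the set of points where $Q$ takes one of these three values. Each of
the $q+1$ lines through the origin contains exactly one point with each value. On any
other line, $Q$ has the form $s\mapsto c_0+c_1s+c_2s^2$ with $c_2\ne0$, and it has no
zero, so $c_1\ne0$. This map is two-to-one onto the complement of an additive subgroup
of index two. That complement contains at most two of the $\lambda_i$, so the line
contains at most four points of $\mathcal K$. Each point of $\mathcal K$ thus lies in
at most $3q+1$ collinear triples.

Take the points of $\mathcal K$, in homogeneous coordinates, as columns. Order the
lines through the origin cyclically. Block $i$ consists of the points with values
$\lambda_1$ and $\lambda_2$ on line $i$, followed by the point with value $\lambda_3$
on line $i+1$. No line contains three points with value $\lambda_1$, so no
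left-justified triple is collinear.
\end{IEEEproof}

\section{A Comparison of the OOA Constructions}\label{s6}

The experiments in \cite{CMPS} suggest that, for fixed $q$, the coverage of the RTS
array falls faster than that of $A_f$. Together with Theorem~\ref{main}, the next
result confirms this: the limits are $0$ and, for almost all $f$, $c_q$.

\begin{proposition}\label{rts}
The RTS array has coverage at most $2\exp(-t/(q+1)^2)$. If $f$ is an irreducible
trinomial of degree $t$, then $\rho(A_f)\le2\exp\big(-t/(7(q+1)^3)\big)$.
\end{proposition}

\begin{IEEEproof}
Suppose that a linear $q^t\times n$ array $A$ has $r$ disjoint dependent sets of $s$
columns. Select each column independently with probability $1/(q+1)$. The number
selected is binomial with mean and median $t$. The probability that a uniform $i$-set
contains none of the $r$ sets is nonincreasing in $i$. Therefore
$\rho(A)/2\le(1-(q+1)^{-s})^r$.

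In the RTS array, the columns $(0,j)$ and $(\infty,t+1-j)$ are equal, so we can take
$r=t$ and $s=2$. The array $A_f$ contains the columns
$\alpha^{-t},\dots,\alpha^{t-1}$. For a trinomial, the equations $\alpha^if(\alpha)=0$
with $-t\le i<0$ give $t$ dependent triples. Each meets at most six others, so at
least $t/7$ of them are pairwise disjoint.
\end{IEEEproof}

The polynomials $x^{2\cdot3^i}+x^{3^i}+1$ are irreducible over $\F_2$, so the
exceptions in Theorem~\ref{main} cannot be omitted for irreducible polynomials. The
same holds for primitive polynomials over any field that has infinitely many primitive
trinomials.

\section{Ordered Orthogonal Arrays and Arcs}\label{s7}

Call two linear OOAs \emph{equivalent} if one is obtained from the other by scrambling
and by permuting rows and blocks. In this section we determine when all linear
$OOA(t,q+1,t,q)$ are equivalent.

\subsection{Reduction to small strength}

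Let $R_d$ be the space of binary forms of degree $d$ over $\F_q$, with $R_d=0$ for
$d<0$. A \emph{labeling} is a family $(\ell_a)_{a\in P}$ of pairwise independent
linear forms. Every nonzero linear form is proportional to exactly one $\ell_a$. Write
$\ell^D=\prod_a\ell_a^{D_a}$.

\begin{definition}
A \emph{system} of dimension $d$ is a vector space $E$ with decreasing chains of
subspaces $E=E(0a)\supseteq E(a)\supseteq E(2a)\supseteq\cdots$, $a\in P$, such that
$E(D)=\bigcap_aE(D_aa)$ has dimension $\max(d-|D|,0)$ for all $D$. A \emph{model} of
$E$ with labeling $\ell$ is an isomorphism $\phi\colon R_{d-1}\to E$ that maps
$\ell_a^jR_{d-1-j}$ onto $E(ja)$ for all $a$ and $j$.
\end{definition}

By \eqref{dim}, a linear $OOA(t,q+1,t,q)$ gives a system of dimension $t$. Conversely,
a system gives such an OOA, unique up to scrambling and row order: the first $j$
columns of block $a$ must span the annihilator of $E(ja)$. The system has a model if
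and only if the OOA is equivalent to the RTS array.

The space $E(a)$, with the subspaces $E(a+D)$, is a system of dimension $d-1$. If
$\phi$ is a model of $E$, then $g\mapsto\phi(\ell_ag)$ is a model of $E(a)$ with the
same labeling.

\begin{lemma}\label{rigid}
Let $\phi,\phi'$ be models of a system of dimension $d\ge2$, with labelings
$\ell,\ell'$. Some linear change of variables takes each $\ell'_a$ to a multiple of
$\ell_a$. If $\ell=\ell'$, then $\phi'$ is a scalar multiple of $\phi$.
\end{lemma}

\begin{IEEEproof}
For $|D|=d-2$, define $\sigma\in GL(R_1)$ by
$\phi(\ell^D\sigma(g))=\phi'((\ell')^Dg)$. Considering the line $E(D+a)$ shows that
$\sigma(\ell'_a)$ is a multiple of $\ell_a$. If $\ell=\ell'$, then $\sigma$ fixes
$q+1\ge3$ lines and is scalar. So $\phi^{-1}\phi'$ is scalar on each plane
$\ell^DR_1$. For $a\ne b$, the planes $\ell_a^i\ell_b^{d-2-i}R_1$, $0\le i\le d-2$,
span $R_{d-1}$, and consecutive ones intersect nontrivially. Hence the scalars agree.
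\end{IEEEproof}

\begin{lemma}\label{glue}
Let $E$ be a system of dimension $d\ge4$. If every $E(a)$ has a model, then so does
$E$.
\end{lemma}

\begin{IEEEproof}
Let $\phi_a\colon R_{d-2}\to E(a)$ be models. For $a\ne b$, both $\phi_a$ and $\phi_b$
induce models of $E(a+b)$. By Lemma~\ref{rigid}, after changes of variables all the
$\phi_a$ have the same labeling $\ell$, and there are nonzero scalars $\mu_{ab}$ with
\[
 \phi_a(\ell_bg)=\mu_{ab}\,\phi_b(\ell_ag)\qquad(g\in R_{d-3}).
\]
Fix $a\ne b$ and scale $\phi_b$ so that $\mu_{ab}=1$. The spaces $\ell_aR_{d-2}$ and
$\ell_bR_{d-2}$ have sum $R_{d-1}$ and intersection $\ell_a\ell_bR_{d-3}$. Hence
\[
 \phi(\ell_ag+\ell_bh)=\phi_a(g)+\phi_b(h)
\]
is a well-defined linear map from $R_{d-1}$ onto $E(a)+E(b)=E$, and so it is an
isomorphism.

Let $c\ne a,b$. The map $g\mapsto\phi(\ell_cg)$ equals $\mu_{ac}\phi_c$ on
$\ell_aR_{d-3}$ and $\mu_{bc}\phi_c$ on $\ell_bR_{d-3}$. These two spaces span
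$R_{d-2}$ and meet in $\ell_a\ell_bR_{d-4}\ne0$. So the map is a nonzero multiple of
$\phi_c$. This also holds for $c=a$ and $c=b$, by construction. Hence $\phi$ is a
model.
\end{IEEEproof}

\subsection{The classification}

An \emph{arc} in $PG(d-1,q)$ is a set of points any $d$ of which are independent. We
use two known results. For odd $q$, every $(q+1)$-arc of $PG(2,q)$ is a conic (Segre
\cite{Se}). For even $q\ge8$, every $(q+1)$-arc of $PG(4,q)$ is a normal rational
curve (Casse and Glynn \cite{CG}). The first statement also holds for $q=2$, where all
triangles are projectively equivalent, and for $q=4$, where a $5$-arc lies on a conic.

The hyperplanes $E(a)$ of a system of dimension $d\le q+1$ form an arc in the dual
projective space. In the cases just listed we may therefore identify $E$ with
$R_{d-1}$ so that
\begin{equation}\label{arc}
 E(a)=\ell_aR_{d-2}\qquad(a\in P).
\end{equation}

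\begin{lemma}\label{base}
A system of dimension $d$ has a model in each of the following cases:
\begin{enumerate}
\item[(1)] $d=3$, and $q$ is odd or $q\le4$;
\item[(2)] $d=5$, and $q\ge8$ is even.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We show that the identification in \eqref{arc} is a model.

(1) The line $E(2a)$ is spanned by $\ell_a\ell_c$ for some $c$. If $c\ne a$, this form
lies in $E(2a+c)=0$, which is impossible.

(2) Fix $a$, and choose coordinates in which $\ell_a$ vanishes at infinity. Then
$E(a)$ is the space of polynomials in $x$ of degree at most three. We rename the other
blocks by the zeroes in $\F_q$ of their linear forms. Let $E(2a)$ be the kernel of the
nonzero functional $\lambda$ on $E(a)$, and put $\lambda_i=\lambda(x^i)$. For distinct
$b,c,e\in\F_q$, the equality $E(2a+b+c+e)=0$ gives
\[
 \lambda\big((x-b)(x-c)(x-e)\big)\ne0.
\]
For fixed $b\ne c$, the left side is an affine function of $e$. It is therefore
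constant, or it vanishes at $e=b$ or $e=c$. Consequently the polynomial
\[
 (Y-Z)\,\lambda\big((x-Y)(x-Z)\big)\,\lambda\big((x-Y)^2(x-Z)\big)\,
 \lambda\big((x-Y)(x-Z)^2\big)
\]
vanishes on $\F_q^2$. Its degree in each variable is at most $5<q$, so it is the zero
polynomial. The third factor is $\lambda_3+\lambda_2Z+\lambda_1Y^2+\lambda_0Y^2Z\ne0$,
and the fourth is nonzero by symmetry. Thus the second factor is zero, which gives
$\lambda_0=\lambda_1=\lambda_2=0$. We have shown that $E(2a)=\ell_a^2R_2$ for every
$a$.

For $b\ne a$, the line $E(3a+b)$ is now spanned by $\ell_a^2\ell_b\ell_c$ for some
$c$. If $c\ne a$, this form lies in $E(3a+b+c)=0$; when $c=b$ we use here that
$E(2b)=\ell_b^2R_2$. So $c=a$, and varying $b$ gives $E(3a)=\ell_a^3R_1$. Finally,
$E(4a)$ is spanned by some $\ell_a^3\ell_c$, and $E(4a+c)=0$ forces $c=a$.
\end{IEEEproof}

\begin{theorem}\label{class}
All linear $OOA(t,q+1,t,q)$ are equivalent if and only if $q$ is odd, or $q\le4$, or
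$t\ge5$. In these cases, for any fixed primitive $f$ of degree $t$, they are exactly
the scramblings of $A_f$, up to the order of rows and blocks.
\end{theorem}

\begin{IEEEproof}
In the stated cases every system of dimension $t$ has a model, by Lemma~\ref{base} and
induction using Lemma~\ref{glue}. So all the arrays, including $A_f$, are equivalent
to the RTS array.

Let $q\ge8$ be even. In the RTS array of strength four, interchange the second and
third columns of every block. The row of $g=\sum_ig_ix^i$ now vanishes in the first two
columns of block $\beta$ exactly when $g_0+\beta g_1=g_2+\beta g_3=0$. For block
$\infty$ the condition is $g_1=g_3=0$. In homogeneous terms,
\[
 E(2a)=\{\ell_ah^2:h\in R_1\}.
\]
By unique factorization, $E(2a+2b)=E(2a+b+c)=0$ for distinct $a,b,c$. All other
left-justified $4$-sets are unchanged by the interchange. So the new array is a linear
$OOA(4,q+1,4,q)$.

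The arc of the three-dimensional system $E(\infty)$ consists of the points
$(1,\beta,\beta^2)$, $\beta\in\F_q$, and the point $(0,1,0)$. The only conic through
the first $q\ge5$ points is $X_0X_2=X_1^2$, and it misses the last one. Hence
$E(\infty)$ has no model, and neither does $E$. This gives arrays of strengths three
and four that are not equivalent to the RTS array.
\end{IEEEproof}

The classification turns Theorem~\ref{scr} into a statement about all linear OOAs,
counted up to the order of their rows.

\begin{corollary}
All but a proportion $O((\log t)^2/\sqrt t)$ of the linear $OOA(t,q+1,t,q)$ have
coverage at least $c_q-1/(q\sqrt t)$.
\end{corollary}

\begin{IEEEproof}
We may assume $t\ge5$. By Theorem~\ref{class}, the group generated by scramblings and
block permutations acts transitively on these arrays. So the coverage $\rho$ of a
uniformly chosen array is distributed like that of a random scrambling of $A_f$. By
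Proposition~\ref{upper} and Theorem~\ref{scr}, there is a positive
$\delta=O((\log t)^2/(qt))$ such that $c_q+\delta-\rho$ is nonnegative and has mean at
most $2\delta$. Markov's inequality completes the proof.
\end{IEEEproof}

\end{document}
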